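# Equivalence of Probabilistic and Multiset-Valued Catamorphisms Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A catamorphism (fold) that makes random or nondeterministic choices maps each input to a distribution or a multiset of trees. We prove that it is decidable whether two such catamorphisms agree on all inputs, and more generally whether an equation between several of them is valid. The result of a recursive call may be copied, discarded, or sampled repeatedly. The procedure computes a sufficient unrolling depth, and it needs neither a surjectivity condition nor a range predicate. In particular, equivalence is decidable for top-down and bottom-up tree transducers with rational weights.

A second procedure handles catamorphisms that contain loops but do not copy samples. We also show that the unrolling depth has no primitive recursive bound, and that equivalence becomes undecidable once accumulating parameters are allowed.

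## 1 Introduction

Catamorphisms are a standard way to specify programs over algebraic data types. Suter et al. [17, 18] reason about them by unrolling their definitions. Pham, Gacek and Whalen [13] repaired the completeness of that method and studied two questions: how deep must the unrolling go, and when can several catamorphisms be combined?

Their answers assume that every tall tree shares its abstract value with many other trees. They also assume that the user supplies a predicate describing the range of the catamorphism. These assumptions suit summaries such as size or set of elements. They are much less suitable for functions that *transform* trees, such as the network guards that motivate [13]. The function *Mirror* is injective, for example, and the joint range of two transformations is exactly what one is trying to discover.

In this paper we answer both questions for equations between transformations, including transformations that make choices.

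**Example 1.** A guard can hide the order of fields by swapping children at random:

$$\mathit{San}(\mathsf{Leaf})=\mathsf{Leaf},\qquad \mathit{San}(\mathsf{Node}(l,r))=\tfrac12\mathsf{Node}(\mathit{San}\,l,\mathit{San}\,r)+\tfrac12\mathsf{Node}(\mathit{San}\,r,\mathit{San}\,l).$$

The equation $\mathit{San}(\mathit{Mirror}\,t)=\mathit{San}(t)$ says that a receiver cannot tell a message from its mirror image. Both sides are catamorphisms, and the equation is valid.

Now compare two guards that keep an audit log. One sends the same sample of $\mathit{San}(t)$ to the receiver and to the log. The other calls $\mathit{San}$ twice. These guards are not equivalent. △

Three things make such questions difficult. Equivalent catamorphisms may emit the same output at very different times. One output may arise from exponentially many runs, whose weights must be added. Finally, copying a sample and sampling twice produce overlapping sets of outputs.

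Our contributions are the following:

- We decide the validity of equations between *weighted catamorphisms*, a class that contains multiset-valued and probabilistic folds and is closed under combination (Theorem 1).
- The proof rests on a chain condition for equations over weighted sets of trees (Theorem 2). From it we compute an unrolling depth.
- We give a second, purely algebraic procedure for catamorphisms with loops (Theorem 3).
- We show that the depth has no primitive recursive bound (Theorem 4), and that accumulating parameters lead to undecidability (Theorem 5).

Section 2 reviews related work. Section 3 presents the main procedure and its correctness proof. Section 4 treats loops, Section 5 proves the negative results, and Section 6 concludes.

## 2 Related Work

### 2.1 Decision Procedures for Algebraic Data Types

The procedures of [13, 17, 18] decide satisfiability of quantifier-free formulas. For tree-valued catamorphisms this is impossible, because $\exists t:\alpha(t)=\beta(t)$ expresses Post's correspondence problem. Satisfiability is undecidable even for the list and size abstractions together, if concatenation is available, by the recent result on word equations with length constraints [14]. We therefore study the validity of equations.

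### 2.2 Equivalence of Tree Transducers

Equivalence is decidable for deterministic top-down tree transducers [7] and for deterministic tree-to-string transducers [15]. For nondeterministic transducers compared by their *sets* of outputs, it is undecidable already on words [8]. Harju and Karhumäki [9] showed that counting runs restores decidability on words. Weighted tree transducers [6] are the corresponding model for trees, and they are used as probabilistic models of translation [10]. We know of no earlier decision procedure for their equivalence.

Several of our tools have precedents.

- Deriving decidability from a compactness theorem goes back to Culik and Karhumäki [4]. The search for an inductive invariant in Section 4 follows Seidl, Maneth and Kemper [15].
- Lemma 1 extends to several variables the unique factorization of one-variable terms in [5].
- Lemma 5 is an effective relative of Kurosh's theorem that subalgebras of free nonassociative algebras are free [11].
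- Chain conditions with parameters are studied in model theory under the name of equationality [12].
- Testing a disequality by a vanishing product, as in Theorem 5, is an idea from Boiret, Piórkowski and Schmude [3].

## 3 Unrolling-based Decision Procedure

### 3.1 Preliminaries

The input data type has finitely many constructors. Unbounded data, such as strings, is represented by subtrees. Outputs belong to the set $T$ of finite trees over a finite ranked alphabet that contains a constant.

A *bag* is a function $x:T\to\mathbb Q$ with finite support. Multisets and finite probability distributions are bags. We identify a tree with the bag that gives it weight 1.

A *pattern* is an output term containing variables $v_1,\dots,v_k$, called its *slots*. Each slot occurs at least once, and slots are numbered by first occurrence. A pattern without slots is *ground*. A pattern $\theta$ acts multilinearly on bags:

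$$\theta(x_1,\dots,x_k)=\sum_{s_1,\dots,s_k\in T}x_1(s_1)\cdots x_k(s_k)\;\theta[s_1,\dots,s_k].$$

Each slot is thus sampled once, and the sample is copied to all occurrences of that slot.

**Example 2.** The two logging guards of Example 1 use the patterns $\mathsf{pair}(v,v)$ and $\mathsf{pair}(v_1,v_2)$. Applied to $x$ and to $(x,x)$ respectively, they agree exactly when $x$ is zero or a single tree. △

A *configuration* is a tuple of $m$ scalars and $n$ bags. An *expression* is built from bag variables using patterns, addition, and multiplication by polynomials in scalar variables.

**Definition 1 (Weighted catamorphism).** A weighted catamorphism $\alpha$ maps inputs to configurations by rules

$$\alpha(g(t_1,\dots,t_k))=\mathsf{combine}_g(\alpha(t_1),\dots,\alpha(t_k)),$$

one for each constructor $g$. The scalar components of $\mathsf{combine}_g$ are polynomials in the scalar arguments, and its bag components are expressions. A *goal* is an expression $E$. It is *valid* if $E(\alpha(t))=0$ for all inputs $t$.

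Weighted catamorphisms are combined by concatenating their configurations. Equivalence is then the validity of a difference.

The scalars provide several further features. They can track the total weight of each bag, which is the factor contributed by a discarded sample. They can also run a deterministic bottom-up tree automaton, so rules and goals may be restricted by regular conditions such as a message schema.

**Theorem 1.** *Validity of a goal for a weighted catamorphism is decidable.*

**Corollary 1.** *Equivalence is decidable, also relative to a regular set of inputs, for:*

1. *multiset-valued folds built from unions and comprehensions $\{\theta[v_1,\dots,v_k]\mid v_1\leftarrow x_1,\dots,v_k\leftarrow x_k\}$, where the $x_i$ are recursive calls and each $v_i$ may be used any number of times;*
2. *probabilistic folds of the same form with finite rational choices;*
3. *top-down and bottom-up tree transducers with rational weights, where an input–output pair receives the total weight of its runs;*
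4. *the relations defined by such transducers with all weights 1, if each pair has at most one run.*

*Proof.* Use one bag for each function or state, and one scalar for its total weight. In a top-down rule, each call gets its own slot. In a bottom-up rule, each child gets one slot, which may be repeated or discarded. In case 4, the weights are the characteristic functions of the relations. □

### 3.2 Properties of Patterns

A *module* of a pattern $\theta$ is a non-ground subterm $u$ such that every occurrence in $\theta$ of a slot of $u$ lies inside an occurrence of $u$. Every slot is a module. A non-ground pattern is *prime* if it is not a slot and its only proper modules are slots.

For example, $f(v_1,v_2)$, $f(v,v)$ and $f(v,g(v))$ are prime, while $f(g(v),g(v))$ is not.

**Lemma 1 (Factorization).** *Every non-ground pattern $\theta$ other than a slot can be written in exactly one way as $C[\theta_1,\dots,\theta_k]$, where $C$ is prime and the $\theta_i$ are non-ground with pairwise disjoint sets of slots.*

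*Proof.* Two modules that share a slot are nested, since both have an occurrence above the same leaf. Hence the maximal proper modules partition the slots. Replacing them by fresh slots gives a prime pattern, which proves existence.

For uniqueness, consider any such factorization. Each $\theta_i$ is a proper module, and it suffices to show that it is maximal.

The substitution $v_i\mapsto\theta_i$ is injective on terms. Otherwise $\theta_i$ would be the image of some term $u\ne v_i$. By disjointness, $u$ would contain $v_i$ properly, which is impossible for reasons of size.

A proper module that strictly contains $\theta_i$ is the image of a proper subterm of $C$ that is not a slot. By injectivity, that subterm is a module of $C$. This contradicts primality. □

Example 2 shows that different primes can agree on bags with small support. The next lemma shows that small support is the only cause of such coincidences.

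**Lemma 2 (Independence).** *From $n,p,k,N'$ one can compute a number $N$ with the following property. Suppose that every nontrivial linear combination of the bags $b_1,\dots,b_n$ has more than $N$ trees in its support. Let $C_1,\dots,C_p$ be distinct primes with at most $k$ slots each. Then every nontrivial linear combination of the bags $C_i(b_{j_1},b_{j_2},\dots)$ has more than $N'$ trees in its support.*

*Proof.* Change the basis so that each $b_j$ has minimum support size among the vectors of the span that lie outside $\langle b_1,\dots,b_{j-1}\rangle$. Write $w_j=|\operatorname{supp}b_j|$. Every vector with a nonzero $b_j$-coordinate then has support of size at least $w_j$.

We first extend this bound to tensors. If a tensor has a nonzero coordinate at $b_{j_1}\otimes\dots\otimes b_{j_l}$, then its support in $T^l$ has size at least $w_{j_1}\cdots w_{j_l}$. Indeed, taking the coordinates $j_1,\dots,j_{l-1}$ in the first $l-1$ factors leaves a vector with at least $w_{j_l}$ support points. Evaluating the last factor of the tensor at any of these points leaves a tensor with a nonzero coordinate at $(j_1,\dots,j_{l-1})$. The bound follows by induction.

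Now suppose that a nontrivial combination has support of size at most $N'$. It has at most $q=pn^k$ nonzero terms. The *box* of a term is the product of the supports of its arguments. Let $S>N$ be the largest size of a box, attained by a term with prime $C$.

Patterns act injectively on tuples of trees. Hence the terms with prime $C$ sum to a bag with at least $S$ support points. If $N\ge2N'$, then at least $S/2$ of these are also produced by other primes. So there are a prime $C'\neq C$, boxes $X$ and $X'$, and a set

$$\Omega\subseteq C[X]\cap C'[X']\quad\text{with}\quad|\Omega|\ge\varepsilon S,\qquad \varepsilon=1/(2q^2).$$

Rename the slots of $C$ and $C'$ apart, and take a most general unifier

$$C[D_1,D_2,\dots]=C'[D'_1,D'_2,\dots].$$

It has at most $2k$ variables, and each tree of $\Omega$ determines their values. Call a variable *shared* if it occurs in two of the $D_i$ or in two of the $D'_j$.

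Suppose that a variable occurs in $D_1$ and $D_2$; the other cases are symmetric. Write $X=X_1\times X_2\times\cdots$. On $\Omega$, the value of the variable is a function of the first coordinate, and also a function of the second. Call a value *frequent* if at least $\varepsilon|X_1|/2$ elements of $X_1$ give it. There are at most $2/\varepsilon$ frequent values.

Fixing all coordinates except the first fixes the value. Therefore at most $\varepsilon|X|/2\le\varepsilon S/2$ trees of $\Omega$ give an infrequent value. Some frequent value is thus given by at least $\varepsilon^2S/4$ trees. Restrict $\Omega$ to these trees, substitute the value into the unifier, and replace $\varepsilon$ by $\varepsilon^2/4$.

After at most $2k$ rounds no variable is shared, and $|\Omega|\ge\varepsilon_*S$ for a computable $\varepsilon_*>0$. If all $D_i$ and $D'_j$ were non-ground, Lemma 1 would give $C=C'$. So one of them is ground, and the corresponding coordinate is constant on $\Omega$. This gives $|\Omega|<S/N$, a contradiction when $N\ge1/\varepsilon_*$. □

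### 3.3 The Procedure

We use a first-order theory $\mathcal T$ with sorts for scalars, trees and bags. Its language has the field operations, the vector space operations and the output constructors. It also has a function symbol for every pattern, and these patterns may contain tree variables as parameters. The axioms are as follows.

- **(A1)** The scalars form a field of characteristic zero, and the bags form a vector space over it. Constructors are injective and have disjoint ranges. No tree is a proper subtree of itself. Distinct trees are linearly independent as bags.
- **(A2)** Patterns are multilinear, and a bare slot acts as the identity. Patterns respect renaming of slots and substitution of terms for tree variables. They also respect substitution into a slot of a tree, or of a pattern with fresh slots.
- **(A3)** All instances of Lemma 2 hold, with the maximal ground subterms of the patterns replaced by universally quantified tree variables.

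In (A3), "has support of size at most $N$" is written as "is a linear combination of $N$ trees". The condition that the patterns are distinct primes is a Boolean combination of equalities between their parameters. Thus $\mathcal T$ is recursively axiomatized, and it holds for actual trees and bags.

A *frame* is a map obtained from some $\mathsf{combine}_g$ by fixing all arguments but one at arbitrary configurations. Given frames $f_1,f_2,\dots$ and a goal $E$, put

$$E_j=E\circ f_1\circ\dots\circ f_j .$$

This is the goal unrolled $j$ times along one path. Let $\mathit{Chain}_h$ be the sentence stating that there are frames $f_1,\dots,f_h$ and configurations $x_0,\dots,x_h$ such that

$$E_j(x_i)=0\quad(j<i\le h),\qquad E_i(x_i)\ne0\quad(i\le h).\tag{1}$$

The choices of constructors and argument positions are expressed by a finite disjunction.

**Algorithm 1.**

1. Enumerate the consequences of $\mathcal T$ until $\neg\mathit{Chain}_h$ appears for some $h$.
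2. Evaluate the goal on all inputs of height less than $h$. Return VALID if it vanishes on all of them, and INVALID otherwise.

**Example 3.** On numerals, let $\alpha(0)=\beta(0)=e$ and $\gamma(0)=\mathsf{pad}(e)$. Let the successor act by

$$\alpha\mapsto\tfrac12\alpha+\tfrac12\mathsf{pad}(\alpha),\qquad \beta\mapsto\tfrac12\beta+\tfrac12\gamma,\qquad \gamma\mapsto\tfrac12\gamma+\tfrac12\mathsf{pad}(\gamma).$$

The goal $E_0=\alpha-\beta$ is not inductive. However, $E_0=E_1=0$ implies $\alpha=\beta$ and $\gamma=\mathsf{pad}(\alpha)$, and hence $E_2=0$. So $\mathcal T$ refutes $\mathit{Chain}_2$. Testing the inputs 0 and 1 then proves the goal. △

### 3.4 Correctness of the Procedure

The main task is to prove that step 1 terminates. For this we work in an arbitrary model of $\mathcal T$.

In such a model, a pattern is a finite term whose maximal ground subterms are trees of the model. The factorization of Lemma 1 still exists, by the same proof. Let $G$ be the linear span of the trees. A subspace $U$ is *wide* if $U\cap G=0$. A *composite* is a prime applied to vectors, and $\mathrm{Dec}(U)$ is the span of the composites with arguments in $U$. Axiom (A3) gives the following.

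**Property 1.** *Let $U$ be wide. The composites $C(b_1,\dots,b_k)$, indexed by all primes $C$ and all tuples from a basis of $U$, are linearly independent modulo $G$.*

**Lemma 3.** *Suppose that the space of bags is $W\oplus G$. Then every value of a pattern other than a bare slot lies in $\mathrm{Dec}(W)+G$.*

*Proof.* We use induction on the number of slots; ground patterns give trees. By Lemma 1 we may assume that the pattern is prime. Expand each argument into an element of $W$ and a combination of trees. Terms with all arguments in $W$ lie in $\mathrm{Dec}(W)$. Every other term is a value of a pattern with fewer slots that is not a bare slot. □

**Theorem 2 (Chain condition).** *Let $M$ be a model of $\mathcal T$. There are no configurations $x_0,x_1,\dots$ in $M$ and expressions $E_0,E_1,\dots$ with parameters in $M$ such that $E_j(x_i)=0$ for all $j<i$ and $E_i(x_i)\neq0$ for all $i$.*

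*Proof.* Suppose that they exist. Let $M^*$ be a nonprincipal ultrapower of $M$, and let $x$ be the class of the sequence $(x_i)$. Then $E_j(x)=0$ for every $j$.

We construct a formula $\varphi$ with parameters in $M$ that has two properties:

- $\varphi(x)$ holds in $M^*$;
- every expression over $M$ that vanishes at $x$ vanishes at every configuration of $M$ satisfying $\varphi$.

By Łoś's theorem, $\varphi(x_i)$ holds for some $i$. Then $E_i(x_i)=0$, a contradiction.

Write $F\subseteq F^*$ for the two fields, $T_M$ for the trees of $M$, and $G^*$ for the span of the trees of $M^*$.

*Step 1 (Old vectors).* Choose a complement $W$ of $G$ in the bags of $M$, with basis $\mathcal B_0$. Let $U_0$ be the $F^*$-span of $\mathcal B_0$. Since $M^*$ is an elementary extension, $\mathcal B_0$ remains independent modulo $G^*$, so $U_0$ is wide.

Call a composite *old* if its prime is a pattern over $M$ and its arguments lie in $\mathcal B_0$. An old composite is a bag of $M$, so it lies in $U_0+G^*$. We claim:

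(∗) If $u\in U_0$ is a linear combination of composites and trees of $M^*$, then modulo $G^*$ it is a linear combination of old composites.

Write $u=\sum_{l\le L}c_l\beta_l$ with $\beta_l\in\mathcal B_0$. Let $Z\subseteq F^L$ be the subspace of coefficient vectors whose combination lies in $\mathrm{Dec}(W)+G$.

By Lemma 3, the following holds in $M$: whenever $\sum c'_l\beta_l$ is a combination of trees and pattern values of the same shape as the given one, $c'$ satisfies the linear equations defining $Z$. This statement is first-order, so it holds in $M^*$. Hence $c$ lies in the $F^*$-span of $Z$, which proves (∗).

*Step 2 (A minimal hull).* A *hull* is a wide subspace $U\supseteq U_0$ such that $U/U_0$ has finite dimension and the bag components of $x$ lie in $U+G^*$. Hulls exist: add to $U_0$ a maximal set of these components that is independent modulo $U_0+G^*$.

The *rank* of a hull is its dimension modulo $U_0+\mathrm{Dec}(U)+G^*$. Fix a hull $U$ of least rank $r$. It has a basis

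$$\mathcal B=\mathcal B_0\cup\{y_1,\dots,y_r\}\cup\{w_1,\dots,w_d\}$$

with $w_i\equiv\rho_i$ modulo $U_0+G^*$. Here each $\rho_i$ is a combination of composites that have arguments in $\mathcal B$ and are not old.

The $w_i$ are independent modulo $U_0+G^*$, so the coefficient vectors of the $\rho_i$ are independent. Choose $d$ composites, the *pivots*, on which these vectors form an invertible matrix. Solving for the pivots gives $d$ *rules*. Each rule expresses a pivot as a combination of elements of $\mathcal B$, trees, and composites over $\mathcal B$ that are neither old nor pivots.

*Step 3 (Normal monomials).* Define the *normal monomials* inductively. They are the elements of $\mathcal B$, and the composites of normal monomials that are neither old nor pivots. We claim that they are linearly independent modulo $G^*$.

Otherwise, take a smallest finite set $\mathcal S$ of composite normal monomials that contains the composite arguments of its members and for which $\mathcal B\cup\mathcal S$ is dependent modulo $G^*$. Let $e\in\mathcal S$ have maximum nesting depth.

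By minimality, $\mathcal B\cup\mathcal S\setminus\{e\}$ is a basis of a hull $U'$. All members of $\mathcal S$ have their arguments in this basis. The dependence has the form

$$\sum_{s\in\mathcal S}c_s\,s+\sum_i \lambda_iy_i+\sum_i\mu_iw_i\in U_0+G^*,\qquad c_e\ne0.$$

Modulo $U_0+\mathrm{Dec}(U')+G^*$, the hull $U'$ is spanned by the $y_i$. Its rank is at least $r$, so all $\lambda_i$ vanish. Consequently

$$\sum_s c_s\,s+\sum_i\mu_i\rho_i\in U_0+G^*.$$

By (∗), this sum is a combination of old composites modulo $G^*$. By Property 1 for $U'$, every composite that is not old has total coefficient zero in it. The pivots give $\mu=0$, and then $c_e=0$. This contradiction proves the claim.

*Step 4 (Finite data).* Express the bag components of $x$ as combinations of elements of $\mathcal B$ and trees. These expressions and the rules involve finitely many scalars and trees.

Let $a$ list these scalars together with the scalar components of $x$. By Hilbert's basis theorem, the ideal $I$ of polynomials over $F$ vanishing at $a$ is finitely generated.

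Let $u$ be a shortest tuple of trees such that the algebra $T_M[u]$ generated by $T_M$ and $u$ contains all trees involved, including the ground subterms of the primes. Then $u$ is free over $T_M$. To see this, decompose any nontrivial equality between terms in $u$ over $T_M$. We use (A1) and the fact that the immediate subtrees of a tree of $M$ belong to $M$. The decomposition expresses one component of $u$ through $T_M$ and the other components, contradicting minimality. Hence every assignment of trees of $M$ to $u$ extends to a homomorphism $T_M[u]\to T_M$ fixing $T_M$.

Let $\varphi$ assert that there are values for $a,u,y,w$ that satisfy the generators of $I$, satisfy the $d$ rules, and yield the given configuration through the chosen expressions. Then $\varphi(x)$ holds.

*Step 5 (Rewriting).* Consider a pattern applied to normal monomials and trees, all over $T_M[u]$. We rewrite it into an $F[a]$-combination of such monomials and trees. The induction is on the number of slots, and then on the number of nodes outside ground subterms.

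- A ground pattern or a bare slot needs no rewriting.
- If an argument is a tree, substitute it. This removes a slot.
- If the pattern is not prime, factor it by Lemma 1. Rewrite the inner factors, expand multilinearly, and rewrite the outer factor.
- A prime applied to normal monomials is normal, a pivot, or old. Replace a pivot by its rule. Replace an old composite by its expansion in $M$ over $\mathcal B_0$ and $T_M$.

Now let $E'$ be an expression over $M$. Expand its bag parameters over $\mathcal B_0$ and $T_M$, and insert the expressions for $x$. Rewriting turns $E'(x)$ into a combination of distinct normal monomials and distinct trees, with coefficients polynomial in $a$. If $E'(x)=0$, then by Step 3 and (A1) all these polynomials belong to $I$.

Each rewriting step used only the axioms, identities of $M$, and the equations asserted by $\varphi$. It therefore remains valid for any witnesses of $\varphi$ in $M$, after the homomorphism of Step 4 is applied to the trees. These witnesses satisfy $I$, so $E'$ vanishes at the corresponding configuration. □

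*Proof of Theorem 1.* Suppose that $\mathcal T$ refutes no $\mathit{Chain}_h$. Each frame has finitely many choices of constructor and position. By König's lemma and the compactness theorem, some model of $\mathcal T$ satisfies (1) for all indices. This contradicts Theorem 2, so step 1 terminates.

Suppose that the goal is invalid, and let $t$ be a counterexample with the fewest nodes. Assume that $t$ has a path of $h$ edges from the root. Let $t_i$ be the subtree at depth $i$ on this path, and put $x_i=\alpha(t_i)$. The constructors and side subtrees along the path define frames $f_1,\dots,f_h$.

For $j<i$, the bag $E_j(x_i)$ is the value of the goal on the smaller input obtained by replacing $t_j$ with $t_i$. It is therefore zero. On the other hand, $E_i(x_i)=E(\alpha(t))\ne0$. Thus $\mathit{Chain}_h$ holds for actual bags, which is impossible. So $t$ has height less than $h$, and step 2 finds it. □

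## 4 Catamorphisms with Loops

A guard may keep adding padding until a coin comes up heads. Its output distribution then has infinite support. We now allow such loops, provided that no sample is copied. A recursive call may still be sampled many times.

### 4.1 Rational Expressions

Let $K$ be the field of algebraic numbers, and add countably many spare constants to the output alphabet. A *series* is any function from output trees to $K$. Each output symbol $f$ acts multilinearly on series, as before.

For every space $W$ of series, the induced map from $\bigoplus_fW^{\otimes\operatorname{arity}(f)}$ to series is injective. This is because different root symbols give disjoint supports, and products of independent functions in separate variables are independent.

A *system* of dimension $N$ in the variables $z_1,\dots,z_r$ is a list of equations with finite sums,

$$v_i=\sum_jb_{ij}z_j+\sum_{f,j_1,\dots,j_k}a_{i,f,j_1,\dots,j_k}\,f(v_{j_1},\dots,v_{j_k})\qquad(1\le i\le N).$$

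For any values of the $z_j$ it has a unique solution, by induction on the size of trees. Treating the $z_j$ as new leaves gives the *formal* solution. A *rational expression* $P$ is a linear combination of the components of a formal solution.

Its value $P(x)$ is obtained by substituting $x_j$ independently for each occurrence of $z_j$. Each output tree receives finitely many contributions, and the substitution maps the formal solution to the solution at $x$.

Rational expressions are closed under substitution: one replaces each $z_j$ by the appropriate combination of right-hand sides of the second system. Let $\mathcal R$ be the set of rational expressions without variables.

In this section, configurations belong to $K^m\times\mathcal R^n$. An *equation* is a rational expression whose coefficients are polynomials in the scalars, and $V(\Sigma)$ is the common zero set of a set $\Sigma$ of equations. A *catamorphism with loops* is defined as in Definition 1, with such expressions as the series components of $\mathsf{combine}_g$ and as goals.

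**Lemma 4.** *Let $P_a$ be a rational expression whose coefficients are polynomials in parameters $a$. Then $\{a: P_a=0\text{ formally}\}$ is a computable algebraic set.*

*Proof.* For a tree $s$, let $\mu(s)\in K^N$ list its weights in the formal solution. The vector $\mu(f(s_1,\dots,s_k))$ is multilinear in the $\mu(s_i)$. Hence the spans of these vectors for trees of increasing height stabilize within $N$ steps. It therefore suffices that the weights in $P_a$ vanish on the finitely many trees of height at most $N$ over the symbols and variables of the system. These weights are polynomials in $a$. □

**Lemma 5 (Defect).** *Let $P\neq0$ be a rational expression in $r$ variables, given by a system of dimension $N$. Let $x\in\mathcal R^r$ satisfy $P(x)=0$. Then $r\geq1$, and $x=\chi(y)$ for some $y\in\mathcal R^{r-1}$. Here $\chi$ is a tuple of rational expressions given by one system of dimension at most $N+r$ over the same output symbols.*

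*Proof.* Let $L$ be the span of the $z_j$ and the components $v_i$ of the formal solution. Let $D$ be the intersection of $L$ with the span of all $f(L,\dots,L)$, for $f$ in the system. The system shows that $\dim L/D\le r$.

Let $e$ be evaluation at $x$ on $L$, with image $W$ and kernel $J$. Then $J\neq0$, since $P\in J$.

Suppose that $J\subseteq D$. Write $Q\in J$ as $\sum_ff(\tau_f)$, where each $\tau_f$ is a tensor over $L$. By the injectivity noted above, evaluation kills each $\tau_f$. So $\tau_f=0$ for constants $f$, and every other $\tau_f$ is a sum of elementary tensors with a factor in $J$.

Every tree in the support of $Q$ therefore has a proper subtree in the support of an element of $J$. This fails for a smallest such tree. Hence $J\not\subseteq D$, and $\dim W/e(D)\le r-1$.

Choose $y_1,\dots,y_{r-1}\in W$ that span $W$ modulo $e(D)$. Each element of a basis of $W$ is a combination of the $y_j$ and of terms $f(W,\dots,W)$. The basis thus solves a system at $y$, of dimension at most $N+r$. Solutions are unique, and the components of $x$ lie in $W$. □

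### 4.2 Solving Equations

A *family of rank $r$* is given by an algebraic set $Y\subseteq K^p$, with $p\ge m$, and a tuple $\psi_a$ of $n$ rational expressions in $r$ variables whose coefficients are polynomials in $a$. It denotes the set

$$(Y,\psi)=\{(a_1,\dots,a_m,\psi_a(y)):a\in Y,\ y\in\mathcal R^r\}.$$

The set of all configurations is a family of rank $n$.

For an equation $P$, let $Y_P$ be the set of $a\in Y$ for which $P\circ\psi_a$ is formally zero. It is computable by Lemma 4. Evaluating at unused spare constants shows that $P$ vanishes on the family if and only if $Y_P=Y$. This condition is decidable by Gröbner bases.

**Lemma 6.** *For a family $\mathcal F=(Y,\psi)$ and an equation $P$, one can compute finitely many families of smaller rank whose union with $(Y_P,\psi)$ is $\mathcal F\cap V(P)$.*

*Proof.* We use induction on the rank $r$. For $r=0$, no further families are needed.

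Otherwise, let $\chi_b$ be the tuple of the shape given by Lemma 5 for $P\circ\psi$, with all its coefficients taken as new parameters $b\in K^q$. The family $\mathcal F'=(Y\times K^q,\psi\circ\chi)$ has rank $r-1$ and is contained in $\mathcal F$. By Lemma 5,

$$\mathcal F\cap V(P)=(Y_P,\psi)\cup(\mathcal F'\cap V(P)).$$

Apply the induction hypothesis to $\mathcal F'$. □

**Lemma 7.** *Every set of equations has the same zero set as one of its finite subsets. It is decidable whether a finite set of equations implies a given equation.*

*Proof.* For the first claim, we show by induction on rank that a finite subset of $\Sigma$ suffices on any family $(Y,\psi)$. By Hilbert's basis theorem, finitely many $P\in\Sigma$ cut out $Y'=\bigcap_{P\in\Sigma}Y_P$. By Lemma 6, imposing these equations leaves $(Y',\psi)$ and finitely many families of smaller rank. All of $\Sigma$ holds on the former, and the induction hypothesis applies to the latter.

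For the second claim, use Lemma 6 to write the zero set as a finite union of families, and test the given equation on each. □

**Theorem 3.** *Validity of a goal for a catamorphism with loops is decidable.*

*Proof.* Counterexamples can be enumerated and checked by Lemma 4. In parallel, enumerate finite sets $\Sigma$ of equations. Use Lemma 7 to test whether $\Sigma$ implies the goal and whether every $\mathsf{combine}_g$, of arity $k$, maps $V(\Sigma)^k$ into $V(\Sigma)$. Such a set proves the goal by structural induction.

It remains to show that such a set exists when the goal is valid. By Lemma 7, let $\Sigma$ be a finite set of valid equations that implies all valid equations.

For $P\in\Sigma$, the equation $P\circ\mathsf{combine}_g$ vanishes whenever all its arguments are values of $\alpha$. Fix all arguments except one. The result is a valid equation in that argument, so it vanishes on $V(\Sigma)$. Treating the arguments one at a time shows that $P\circ\mathsf{combine}_g$ vanishes on $V(\Sigma)^k$. □

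**Corollary 2.** *Equivalence is decidable for top-down tree transducers with rational weights and $\varepsilon$-rules, provided that each $\varepsilon$-rule emits an output symbol.*

*Proof.* Name the proper subterms of all right-hand sides. The values of the states at an input node then solve a system whose variables are the values at its children. □

For unary input and output symbols, this recovers the two-tape case of the theorem of Harju and Karhumäki [9].

## 5 The Limits of Decidability

### 5.1 The Number of Unrollings

Theorem 1 gives a computable unrolling depth. In contrast to the small bounds for the classes in [13], this depth must sometimes be enormous.

**Theorem 4.** *No primitive recursive function of the size of the catamorphism and goal bounds the height of a shortest counterexample.*

*Proof.* A weighted catamorphism on lists that uses only scalars is a polynomial automaton. Deciding whether such an automaton always outputs zero is not primitive recursive [2]. A primitive recursive height bound would give a primitive recursive algorithm by exhaustive testing. □

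### 5.2 Catamorphisms with Accumulators

A fold with *accumulators* passes additional trees down to its recursive calls, as in macro tree transducers.

**Theorem 5.** *Equivalence is undecidable for probabilistic list folds with four accumulators. This holds even if the accumulators are updated deterministically, their updates contain no recursive calls, and no sample is copied.*

*Proof.* Let $(u_i,u'_i)$ be an instance of Post's correspondence problem, which is undecidable [1]. Represent words by unary trees. For a list $w=i_1\cdots i_\ell$, put

$$U=u_{i_\ell}\cdots u_{i_1},\qquad U'=u'_{i_\ell}\cdots u'_{i_1}.$$

Let $\#$ be a new letter, and let $c$ exceed the length of every $u_i$ and $u'_i$.

We build candidate pairs of words by *moves*, controlled by two states. In state $\mathsf{eq}$, a move prepends one letter to each word, and it enters state $\mathsf{neq}$ if the two letters differ. In state $\mathsf{neq}$, a move prepends at most one letter to each word and stays in that state. Runs start in $\mathsf{eq}$ with two empty words.

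A run that ends in $\mathsf{neq}$ builds two different words. Conversely, suppose that $\ell\ge1$ and $U\ne U'$. Then neither of $\#U$ and $\#U'$ is a suffix of the other, so some run of exactly $c\ell$ moves builds this pair and ends in $\mathsf{neq}$.

For each state $q$ and bit $b$, we define a distribution $F_q^b(w;y,y',s,s')$. On the empty list, put

$$F^0_{\mathsf{neq}}=\mathsf{pair}(\#y,\#y'),\qquad F^1_{\mathsf{neq}}=\mathsf{pair}(s,s'),\qquad F^b_{\mathsf{eq}}=e_b,$$

where $e_0$ and $e_1$ are distinct constants.

For a nonempty list $iw$, enumerate the $k$ sequences of $c$ moves from $q$. Suppose that the $j$-th sequence ends in $q_j$ and prepends $(z_j,z'_j)$. With a symbol $h_q$ of arity $k$, put

$$F^b_q(iw;y,y',s,s')=2^{1-k}\sum_{b_1+\dots+b_k\equiv b\ (\mathrm{mod}\ 2)}h_q\Bigl(\bigl(F^{b_j}_{q_j}(w;u_iy,u'_iy',z_js,z'_js')\bigr)_{j\le k}\Bigr).$$

The differences $D_q=F^0_q-F^1_q$ satisfy

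$$D_q=2^{1-k}\,h_q(D_{q_1},\dots,D_{q_k}),$$

with the same arguments. The right-hand side vanishes exactly when one of its factors does.

Start in $\mathsf{eq}$ with empty accumulators and a nonempty list. By induction, the difference vanishes exactly when some run of $c\ell$ moves ends in $\mathsf{neq}$ with the pair $(\#U,\#U')$. This happens exactly when $U\neq U'$.

Let the two folds return the same constant on the empty list, and otherwise behave as $F^0_{\mathsf{eq}}$ and $F^1_{\mathsf{eq}}$. They are equivalent if and only if the instance has no solution. □

## 6 Conclusion and Discussion

We have shown that equations between multiset-valued and probabilistic catamorphisms are decidable. The catamorphisms can be combined freely, a sufficient unrolling depth is computable, and no range predicate is required. Two natural changes to the problem make it undecidable: forgetting multiplicities [8], and adding accumulators.

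Several questions are not settled here. We do not decide equivalence of *deterministic* folds with accumulators, the long-standing problem for macro tree transducers [16]. The reduction in Theorem 5 relies on cancellation between runs, so it does not apply to them. We also do not treat folds that return correlated tuples of trees, or loops together with copying.

Finally, the procedures have not been implemented. Algorithm 1 relies on unguided proof search, so the algebraic procedure of Section 4 is the more plausible starting point for a solver.
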